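\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\RR{{\mathbb R}}
\newcommand\CC{{\mathbb C}}
\newcommand\slduer{{\rm SL}(2,\RR)}
\newcommand\sys{{\rm Sys}}
\newcommand\area{{\rm Area}}
\newcommand\hol{{\rm Hol}}
\newcommand\diag{{\rm diag}}
\newcommand\cF{{\mathcal F}}
\newcommand\cH{{\mathcal H}}
\newcommand\cI{{\mathcal I}}
\newcommand\cL{{\mathcal L}}
\newcommand\tH{\widetilde{\mathcal H}}
\newcommand\tI{\widetilde{\mathcal I}}

\begin{document}

\title[Closure of Lagrange spectra via period coordinates]
{Closure of Lagrange spectra of invariant loci via period coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hubert, Marchese and Ulcigrai proved that the Lagrange spectrum of a closed $\slduer$-invariant locus of translation surfaces is closed, and that the values of periodic Teichm\"uller orbits are dense in it. We give a short proof which takes place in a single period chart. Like the original one, it uses the local linearity of invariant loci. It uses no coding of the flow, and it quotes no closing lemma or hyperbolicity theorem. These are replaced by one strict inequality, at one surface, for the least $L^4$ norm of a closed form in a relative cohomology class.
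\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The quality of the rational approximations of an irrational number $\alpha$ is measured by
$$
L(\alpha):=\limsup_{q\to\infty}\frac{1}{q\cdot{\rm dist}(q\alpha,\mathbb Z)},
$$
and the finite values of $L$ form the classical Lagrange spectrum. Two facts about this set go back to Cusick (see \cite{cusick}).
\begin{enumerate}
\item It is closed.
\item The values of quadratic irrationals form a dense subset of it.
\end{enumerate}
Both can be read as statements on the excursions of geodesics into the cusp of the modular surface. Hubert, Marchese and Ulcigrai \cite{HMU} extended them to the Teichm\"uller flow on every closed $\slduer$-invariant locus of translation surfaces. The purpose of this paper is to give a simpler proof of their theorem.

\subsection{Translation surfaces}

We keep the notation of \cite{HMU}. A \emph{translation surface} $X$ is a compact connected Riemann surface with a non-zero holomorphic 1-form $w$ and a non-empty finite set of \emph{singularities}, which contains the zeros of $w$. A \emph{saddle connection} is a straight segment which meets this set exactly at its endpoints, and its \emph{period} is the integral of $w$ along it. The set $\hol(X)\subset\CC$ of periods has finite intersection with every bounded set. The least modulus of a period is denoted by $\sys(X)$.

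Fix a stratum $\cH$ of translation surfaces, and let $\cH^{(1)}$ be its subset of surfaces of area one. Real $2\times2$ matrices with positive determinant act on $\cH$ through the flat charts, and $\cF_t:=\diag(e^t,e^{-t})$ is the \emph{Teichm\"uller flow}. We set
$$
\sigma(X):=\frac{\sys(X)^2}{2\,\area(X)}.
$$
This function is continuous and invariant under rescaling. By the standard compactness criterion, $\{\sigma\geq\delta\}\cap\cH^{(1)}$ is compact for every $\delta>0$. In particular $\sigma$ is bounded.

\subsection{Lagrange spectra of invariant loci}

If $X$ has no vertical saddle connection, set
$$
a(X):=\liminf_{v\in\hol(X),\ |\Im(v)|\to\infty}
\frac{|\Re(v)|\cdot|\Im(v)|}{\area(X)}.
$$
Surfaces with a vertical saddle connection play the role of rational numbers, and for them $a(X):=0$. This convention is implicit in \cite{HMU}, where Vorobets' identity (Lemma \ref{lem:vorobets} below) is used for all surfaces. Since $a$ is invariant under rescaling, we normalize the area.

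\begin{defi}
An \emph{invariant locus} is a closed $\slduer$-invariant set $\cI\subset\cH^{(1)}$. Its \emph{Lagrange spectrum} is
$$
\cL(\cI):=\{1/a(X)\ ;\ X\in\cI,\ a(X)>0\}.
$$
The periodic points of $\cF_t$ in $\cI$, or \emph{pseudo-Anosov elements}, form the set $PA(\cI)$.
\end{defi}

The following is Theorem 1.5 in the arXiv version of \cite{HMU}.

\begin{thm}[Hubert--Marchese--Ulcigrai]\label{thm:main}
For every invariant locus $\cI$ in every stratum, the following holds.
\begin{enumerate}
\item The set $\cL(\cI)$ is closed in $\RR$.
\item The set $\{1/a(X)\ ;\ X\in PA(\cI)\}$ is dense in $\cL(\cI)$.
\end{enumerate}
\end{thm}

Our argument also covers the value $+\infty$, if one prefers to count it in the spectrum (see Remark \ref{rem:infinity}).

\subsubsection{Idea of the proof}

A point in the closure of $\cL(\cI)$ yields orbit segments whose endpoints all converge to one surface $Y$. In the period chart at $Y$, following such a segment is a linear map, which acts separately on the real and on the imaginary parts of periods. On imaginary parts, up to scale, it sends a small ball into itself, and its inverse does the same on real parts. Fixed points of these maps give periodic orbits, hence part (2). Chaining the maps gives one orbit which follows all the segments in turn, hence part (1).

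To obtain the invariant balls we use a norm on relative cohomology for which the relevant directions are never expanded, and are strictly contracted in any positive time. The contraction gained in one unit of time near $Y$ is then enough, whatever the rest of the segment does.

\subsubsection{Relations with earlier work}

The proof in \cite{HMU} expresses $a(X)$ through the Rauzy--Veech induction. It bounds the positive matrices of the induction in terms of $a(X)$ by a long combinatorial analysis, reduces to a subshift of finite type, and proves closing and shadowing lemmas for zippered rectangles.

A second route is indicated in \cite{HMU}. Maucourant \cite{maucourant} proved the analogous theorem in negative curvature (see also \cite{parkkonenpaulin}), and his argument can be combined with a closing lemma for the Teichm\"uller flow. Such lemmas are due to Hamenst\"adt \cite{hamenstadt}, using the curve complex, to Eskin, Mirzakhani and Rafi \cite{EMR}, using the Hodge norm, and to Frankel \cite{frankel}, using veering triangulations. Versions for invariant loci are in \cite{wright} and \cite{frankel}. On this route the work lies in the closing lemma and in the hyperbolicity estimates behind it.

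Our overall scheme, which is to close up or to concatenate almost closed segments, is that of Cusick and Maucourant. The use of local linearity and convexity to stay inside $\cI$ follows Appendix B of \cite{HMU}. Proposition \ref{prop:strict} is modelled on Forni's inequality for the Hodge norm \cite[\S 2]{forni}, and Lemma \ref{lem:comparison} is an elementary form of the non-expansion of stable leaves, for which see \cite{AG}.

What we add is the choice of the exponent $4$, for which we know no earlier reference. The Hodge norm corresponds to the exponent $2$. It vanishes on purely relative classes, and so needs a correction term, as in \cite[\S 7]{EMR}. The norm of Avila, Gou\"ezel and Yoccoz \cite{AGY} corresponds to the exponent $\infty$. It sees relative classes, but contraction can fail to be strict for it. With the exponent $4$ both properties hold, with short proofs. As a result we need no exponential rate, no estimate uniform over a compact set, and no general shadowing theorem.

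The one deep result that we quote is Theorem \ref{thm:EMM}, which describes invariant loci locally and on which both earlier routes also rely. Its conclusion is immediate when $\cI$ is a connected component of $\cH^{(1)}$, and the rest of the proof is the same in that case. The other results of \cite{HMU}, on Hall rays and on Rauzy--Veech matrices, are not considered here.

\subsection*{Structure of the paper}

In \S\ref{sec:background} we recall period charts, the local structure of invariant loci and Vorobets' identity. In \S\ref{sec:norm} we define the norm and prove the strict inequality. Theorem \ref{thm:main} is proved in \S\ref{sec:proof}.

\section{Background: period charts and invariant loci}\label{sec:background}

\subsection{Marked surfaces}

For the standard facts in this subsection see \cite[\S 2]{BSW}. Let $(S,\Sigma)$ be a topological model for the surfaces of $\cH$ and their singularities, and let $\tH$ be the space of surfaces of $\cH$ marked by $(S,\Sigma)$. It is a Hausdorff manifold, and $\cH$ is its quotient by the mapping class group $\Gamma$ of $(S,\Sigma)$. The action of $\Gamma$ commutes with the action of matrices.

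Set $E:=H^1(S,\Sigma;\RR)$, and let $\langle\cdot,\cdot\rangle$ be the pull-back to $E$ of the intersection form on $H^1(S;\RR)$. The group $\Gamma$ acts linearly on $E$ and preserves this form. The \emph{period map}
$$
\Phi:\tH\to E\times E,\qquad \Phi(X)=(x,y):=\big([\Re(w)],[\Im(w)]\big)
$$
is a $\Gamma$-equivariant local homeomorphism. It satisfies $\Phi(\cF_tX)=(e^tx,e^{-t}y)$ and $\area(X)=\langle x,y\rangle$.

Fix $Y\in\tH$ with $\Phi(Y)=(x_0,y_0)$, and triangulate $Y$ by saddle connections. For $(x,y)$ near $(x_0,y_0)$, deform the triangles so that each edge $e$ becomes the vector $(x(e),y(e))$. The resulting marked surface is denoted by $Y(x,y)$. The map $(x,y)\mapsto Y(x,y)$ is the local inverse of $\Phi$, and we call it the \emph{chart at $Y$}. Any two surfaces in the chart are related by a \emph{comparison map}, which is affine on each triangle and respects the markings. Its derivative tends uniformly to the identity when both surfaces tend to $Y$.

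\subsection{Comparison of nearby orbits}

We write $A_n\sim B_n$ when $A_n/B_n\to1$.

\begin{lem}\label{lem:comparison}
If $\xi_n,\xi'_n\to x_0$ and $\eta_n,\eta'_n\to y_0$, then
\begin{align*}
\sigma\big(\cF_tY(\xi_n,\eta_n)\big)&\sim\sigma\big(\cF_tY(\xi_n,\eta'_n)\big)
\quad\text{uniformly for }t\geq0,\\
\sigma\big(\cF_tY(\xi_n,\eta_n)\big)&\sim\sigma\big(\cF_tY(\xi'_n,\eta_n)\big)
\quad\text{uniformly for }t\leq0.
\end{align*}
\end{lem}

\begin{proof}
The comparison map $Y(\xi_n,\eta_n)\to Y(\xi_n,\eta'_n)$ preserves the real parts of the edges. On each triangle, its derivatives before and after applying $\cF_t$ to both surfaces are therefore
$$
\begin{pmatrix}1&0\\ b_n&d_n\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}1&0\\ e^{-2t}b_n&d_n\end{pmatrix},
\qquad\text{with } b_n\to0,\ d_n\to1.
$$
So its bi-Lipschitz constant tends to $1$, uniformly for $t\geq0$. A $\kappa$-bi-Lipschitz homeomorphism respecting singularities changes the area by a factor at most $\kappa^2$. It changes $\sys$ by a factor at most $\kappa$, because $\sys$ is the least distance between distinct singularities of the universal cover. This proves the first statement, and the second is symmetric.
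\end{proof}

\subsection{Local structure of invariant loci}

Let $\cI$ be an invariant locus, and let $\tI\subset\tH$ be the set of marked surfaces whose rescaling to area one lies in $\cI$. The next statement is the local form of Theorem 2.2 and Definition 1.1 in \cite{EMM}, which rest on \cite{EM}. This formulation is discussed in \cite[\S 3]{smillieygouf}.

\begin{thm}[Eskin--Mirzakhani--Mohammadi]\label{thm:EMM}
For every $Y\in\tI$ there are an open neighborhood $U\subset\tH$ of $Y$ and finitely many linear subspaces $V_1,\dots,V_m$ of $E$ such that
$$
\tI\cap U=\{X\in U\ ;\ \Phi(X)\in V_j\times V_j\text{ for some }j\}.
$$
\end{thm}

Several subspaces may be needed, since $\cI$ can cross itself. To keep track of them, call \emph{sheet at $X\in\tI$} a subspace $V\subset E$ which is maximal with the following property: $\Phi(X)\in V\times V$, and every $X'$ close enough to $X$ with $\Phi(X')\in V\times V$ lies in $\tI$.

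\begin{lem}\label{lem:sheets}
Every $X\in\tI$ has a sheet. If $V$ is a sheet at $X$, then $\varphi V$ is a sheet at $\varphi\cF_tX$ for all $\varphi\in\Gamma$ and $t\in\RR$. If $X\in\tI\cap U$, with $U$ as in Theorem \ref{thm:EMM}, then its sheets are among $V_1,\dots,V_m$.
\end{lem}

\begin{proof}
The second statement follows from the invariance of $\tI$ and the equivariance of $\Phi$. Let $X\in\tI\cap U$, and keep only the $V_j$ with $\Phi(X)\in V_j\times V_j$. These have the stated property, so sheets exist. If $V$ has the property, then the spaces $V_j\times V_j$ which we kept cover a non-empty open subset of $V\times V$. As they are finitely many, one of them contains $V\times V$. If $V$ is maximal, it equals the corresponding $V_j$.
\end{proof}

\subsection{Vorobets' identity}

The following identity comes from \cite{vorobets}. For completeness we include its short proof, which is essentially the one in \cite{HMU}.

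\begin{lem}\label{lem:vorobets}
For every $X$ we have $a(X)=\liminf_{t\to+\infty}\sigma(\cF_tX)$.
\end{lem}

\begin{proof}
If $X$ has a vertical saddle connection, both sides vanish. Assume that it has none and that $\area(X)=1$. Call $s$ the right hand side, and set $A(v):=|\Re(v)|\cdot|\Im(v)|$. We have $|\cF_tv|^2\geq2A(v)$, with equality at the time $t(v):=\frac12\log|\Im(v)/\Re(v)|$.

Take $t_k\to+\infty$ and periods $v_k$ with $|\cF_{t_k}v_k|^2\to2s$. Then $\Re(v_k)\to0$. A bounded set contains finitely many periods, none of them vertical, so $|\Im(v_k)|\to\infty$. Hence $a(X)\leq\liminf A(v_k)\leq s$.

Conversely, take periods $v_k$ with $|\Im(v_k)|\to\infty$ and $A(v_k)\to a(X)$. Then $\Re(v_k)\to0$, so $t(v_k)\to+\infty$. Since $\sigma(\cF_{t(v_k)}X)\leq A(v_k)$, we get $s\leq a(X)$.
\end{proof}

\section{A norm on relative cohomology}\label{sec:norm}

\subsection{Definition of the norm}

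Let $X\in\tH$, and write $w=du_1+i\,du_2$ in flat coordinates. By a \emph{closed form} on $X$ we mean a real 1-form $\beta=f_1du_1+f_2du_2$, with $f_1,f_2\in L^4(X)$, which has a continuous primitive near every point of $X$, singularities included. Derivatives are taken in the sense of distributions, away from the singularities. Through its primitives, $\beta$ can be integrated along any path, so it has a class $[\beta]\in E$. Every class contains a closed form, for instance the one which is constant on each triangle of a triangulation.

\begin{defi}
For $c\in E$ we set
$$
\|c\|_X:=\inf_{[\beta]=c}\left(\int_X\big(f_1^4+f_2^4\big)\,du_1du_2\right)^{1/4}.
$$
\end{defi}

Clearly $\|\varphi c\|_{\varphi X}=\|c\|_X$ for $\varphi\in\Gamma$. The exponent is taken larger than $2$ in order to have Morrey's inequality (see \cite[Chapter 7]{GT}): a continuous function $F$ with gradient in $L^4$ on a Euclidean triangle $\Delta$ satisfies
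\begin{equation}\label{eq:morrey}
|F(z)-F(z')|\leq C_\Delta\,|z-z'|^{1/2}\,\|\nabla F\|_{L^4(\Delta)}.
\end{equation}

\begin{lem}\label{lem:norm}
The infimum is attained, and $\|\cdot\|_X$ is a norm on $E$. If $X_n\to X$, then $\|c\|_{X_n}\sim\|c\|_X$ uniformly in $c\neq0$.
\end{lem}

\begin{proof}
Take a minimizing sequence which converges weakly in $L^4$. On the universal cover, consider the primitives which vanish at a base point. They are equicontinuous by \eqref{eq:morrey}, so a subsequence converges locally uniformly. Hence the weak limit is a closed form in the class $c$, and it is a minimizer by weak lower semicontinuity. In particular $\|c\|_X=0$ implies $c=0$. Homogeneity and the triangle inequality are clear.

For the last statement, use the comparison maps in the chart at $X$. They are bi-Lipschitz and respect the markings, so they identify the closed forms in the class $c$ on $X_n$ with those on $X$. Their derivatives tend uniformly to the identity, so they change the integral by a factor $1+o(1)$, uniformly in the form.
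\end{proof}

\subsection{Behavior along the flow}

\begin{prop}\label{prop:strict}
Let $\Phi(X)=(x,y)$, $c\in E$ and $t>0$. The following holds.
\begin{enumerate}
\item We have $\|c\|_{\cF_tX}\leq e^t\|c\|_X$, with strict inequality if $c\notin\RR y$.
\item We have $\|c\|_{\cF_{-t}X}\leq e^t\|c\|_X$, with strict inequality if $c\notin\RR x$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\beta=f_1du_1+f_2du_2$ be a minimizer for $c$ on $X$. In the flat coordinates of $\cF_tX$ its coefficients are $e^{-t}f_1$ and $e^tf_2$, and the area form is unchanged. Thus
$$
\|c\|_{\cF_tX}^4\leq\int_X\big(e^{-4t}f_1^4+e^{4t}f_2^4\big)\leq e^{4t}\|c\|_X^4.
$$
Suppose that equality holds. Then $f_1=0$, and since $\beta$ is closed we get $\partial_1f_2=0$. Now let $\psi$ be a smooth function supported away from the singularities. The forms $\beta+s\,d\psi$ lie in the class $c$, and differentiating the integral at $s=0$ gives $\int_Xf_2^3\,\partial_2\psi=0$. That is, $\partial_2(f_2^3)=0$. So in each small flat rectangle $f_2$ is almost everywhere a function of $u_2$ alone, and also a function of $u_1$ alone. Therefore $f_2$ is locally constant. The complement of the singularities is connected, so $f_2$ is constant and $c\in\RR y$. Part (2) follows by exchanging the two coordinates.
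\end{proof}

\section{Closure of the spectrum and density of periodic values}\label{sec:proof}

Fix an invariant locus $\cI$. Both parts of Theorem \ref{thm:main} come from the next statement, whose proof occupies this section.

\begin{prop}\label{prop:main}
Let $W_n\in\cI$ satisfy $a(W_n)\to a_*\geq0$. Assume that there is a compact set $K\subset\cI$ in which each orbit $\cF_tW_n$ has an accumulation point as $t\to+\infty$. Then the following holds.
\begin{enumerate}
\item There is $Z\in\cI$ with $a(Z)=a_*$.
\item There are $Z_n\in PA(\cI)$ with $a(Z_n)\to a_*$.
\end{enumerate}
\end{prop}

\subsection{Almost closed segments}

After passing to a subsequence, the accumulation points in the statement converge to a point of $K$. Choose a marking $Y\in\tI$ of this point and set $(x_0,y_0):=\Phi(Y)$, so that $\langle x_0,y_0\rangle=1$. Let $U$ and $V_1,\dots,V_m$ be given by Theorem \ref{thm:EMM}.

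\begin{lem}\label{lem:segments}
There are $V\in\{V_1,\dots,V_m\}$ and sequences $X_n\in\tI$, $T_n\geq1$ and $\varphi_n\in\Gamma$ with the following properties.
\begin{enumerate}
\item Both $X_n$ and $X'_n:=\varphi_n\cF_{T_n}X_n$ converge to $Y$.
\item We have $\min_{0\leq t\leq T_n}\sigma(\cF_tX_n)\to a_*$.
\item We have $x_0,y_0\in V$, and $\varphi_nV=V$ for all $n$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $U_n\subset U$ be a decreasing basis of open neighborhoods of $Y$. Their projections to $\cH$ are open. So, after passing to a subsequence, the orbit of $W_n$ enters the projection of $U_n$ at arbitrarily large times.

Fix $n$, a marking of $W_n$ and a sheet $V'$ at $W_n$. Choose $t_k\to+\infty$ and $\psi_k\in\Gamma$ with $\psi_k\cF_{t_k}W_n\in U_n$. By Lemma \ref{lem:sheets} each $\psi_kV'$ is one of the $V_j$, so we may assume that it is a subspace $V_{j(n)}$ independent of $k$. By Lemma \ref{lem:vorobets}, taking first $k$ large and then $l$ much larger, we have $t_l\geq t_k+1$ and
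$$
\Big|\min_{t_k\leq t\leq t_l}\sigma(\cF_tW_n)-a(W_n)\Big|\leq\frac1n.
$$
Set $X_n:=\psi_k\cF_{t_k}W_n$, $T_n:=t_l-t_k$ and $\varphi_n:=\psi_l\psi_k^{-1}$. Finally, pass to a subsequence along which $V_{j(n)}$ is a constant $V$. Then $\varphi_nV=V$, and $\Phi(X_n)\in V\times V$ gives $x_0,y_0\in V$ in the limit.
\end{proof}

\subsection{The return maps in the chart}

Write $\|\cdot\|:=\|\cdot\|_Y$. Let $B,B'\subset E$ be the open balls of radius $2\rho$ centered at $x_0$ and $y_0$, where $\rho>0$ is so small that the chart at $Y$ is defined on $B\times B'$ and takes values in $U$. From now on $n$ is large, so that $X_n=Y(x_n,y_n)$ and $X'_n=Y(x'_n,y'_n)$ with $x_n,x'_n\to x_0$ and $y_n,y'_n\to y_0$. The linear maps
$$
P_n:=e^{-T_n}\varphi_n^{-1}\quad\text{and}\quad Q_n:=e^{-T_n}\varphi_n
$$
of $E$ preserve $V$, and they satisfy
\begin{equation}\label{eq:PQ}
P_nx'_n=x_n,\qquad Q_ny_n=y'_n,\qquad\langle P_nc,c'\rangle=\langle c,Q_nc'\rangle.
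\end{equation}
Moreover, for $\xi\in B\cap P_n^{-1}B$ and $\eta\in B'\cap Q_n^{-1}B'$ we have
\begin{equation}\label{eq:return}
\varphi_n\cF_{T_n}Y(P_n\xi,\eta)=Y(\xi,Q_n\eta).
\end{equation}
Indeed, the two sides are continuous functions of $(\xi,\eta)$ on a convex set, they have the same image under the local homeomorphism $\Phi$, and they agree at $(x'_n,y_n)$.

\subsubsection{Two invariant balls}

Consider the compact convex sets
\begin{align*}
D&:=\{\xi\in V\ ;\ \langle\xi,y_0\rangle=1,\ \|\xi-x_0\|\leq\rho\},\\
D'&:=\{\eta\in V\ ;\ \langle x_0,\eta\rangle=1,\ \|\eta-y_0\|\leq\rho\}.
\end{align*}
They contain $x_0$ and $y_0$ respectively, and $Y(D\times D')\subset\tI$ by Theorem \ref{thm:EMM}. We normalize $P_n$ and $Q_n$ by setting
$$
p_n(\xi):=\frac{P_n\xi}{\langle P_n\xi,y_0\rangle}
\quad\text{and}\quad
q_n(\eta):=\frac{Q_n\eta}{\langle x_0,Q_n\eta\rangle}.
$$

\begin{lem}[Contraction]\label{lem:contraction}
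The two denominators tend to $1$, uniformly on $D$ and on $D'$. There are $\theta<1$ and $\epsilon_n\to0$ such that, for $\xi\in D$ and $\eta\in D'$,
\begin{equation}\label{eq:contraction}
\begin{aligned}
\|p_n(\xi)-x_0\|&\leq\theta\|\xi-x_0\|+\epsilon_n,\\
\|q_n(\eta)-y_0\|&\leq\theta\|\eta-y_0\|+\epsilon_n.
\end{aligned}
\end{equation}
In particular, for large $n$, the maps $p_n$ and $q_n$ are continuous self-maps of $D$ and $D'$, and we have $P_nD\subset B$ and $Q_nD'\subset B'$.
\end{lem}

\begin{proof}
The hyperplane $\{c\ ;\ \langle x_0,c\rangle=0\}$ does not contain $y_0$, and its unit sphere is compact. So Proposition \ref{prop:strict} gives $\theta<1$ such that $e^{-1}\|c\|_{\cF_1Y}\leq\theta\|c\|$ on this hyperplane. Let $\eta\in D'$. By \eqref{eq:PQ}, and by Proposition \ref{prop:strict} applied between the times $1$ and $T_n$,
$$
\|Q_n\eta-y'_n\|_{X'_n}
=e^{-T_n}\|\eta-y_n\|_{\cF_{T_n}X_n}
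\leq e^{-1}\|\eta-y_n\|_{\cF_1X_n}.
$$
Now $X'_n\to Y$ and $\cF_1X_n\to\cF_1Y$, while $\eta-y_0$ lies in the hyperplane. By Lemma \ref{lem:norm} we get, uniformly on $D'$,
$$
\|Q_n\eta-y_0\|\leq e^{-1}\|\eta-y_0\|_{\cF_1Y}+o(1)\leq\theta\|\eta-y_0\|+o(1).
$$
In particular $Q_n\eta$ is bounded, and \eqref{eq:PQ} gives
$$
\langle x_0,Q_n\eta\rangle=\langle x'_n,Q_n\eta\rangle+o(1)
=\langle x_n,\eta\rangle+o(1)=1+o(1).
$$
This proves the statements on $q_n$. Those on $p_n$ follow in the same way from part (2) of Proposition \ref{prop:strict}, using the hyperplane $\{c\ ;\ \langle c,y_0\rangle=0\}$ and the inequality
$$
\|P_n\xi-x_n\|_{X_n}
=e^{-T_n}\|\xi-x'_n\|_{\cF_{-T_n}X'_n}
\leq e^{-1}\|\xi-x'_n\|_{\cF_{-1}X'_n}.
$$
We keep the larger of the two constants $\theta$.
\end{proof}

\subsubsection{Segments with prescribed ends}

The next lemma says that we may prescribe the imaginary part at the beginning of a segment and the real part at its end.

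\begin{lem}\label{lem:ends}
Let $\xi_n\in D$ and $\eta_n\in D'$ satisfy $\xi_n\to x_0$ and $\eta_n\to y_0$. Consider the elements of $\tI$ given by
$$
Z_n:=Y\big(p_n(\xi_n),\eta_n\big)\quad\text{and}\quad Z'_n:=Y\big(\xi_n,q_n(\eta_n)\big).
$$
There are times $T^*_n=T_n+o(1)$ such that $\varphi_n\cF_{T^*_n}Z_n$ is a rescaling of $Z'_n$, and
$$
\min_{0\leq t\leq T^*_n}\sigma(\cF_tZ_n)\to a_*.
$$
\end{lem}

\begin{proof}
Set $\widehat Z_n:=Y(P_n\xi_n,\eta_n)$, and note that $P_n\xi_n\to x_0$ by Lemma \ref{lem:contraction}. Uniformly for $0\leq t\leq T_n$ we have
\begin{align*}
\sigma(\cF_t\widehat Z_n)
&\sim\sigma\big(\cF_tY(P_n\xi_n,y_n)\big)
=\sigma\big(\cF_{t-T_n}Y(\xi_n,y'_n)\big)\\
&\sim\sigma\big(\cF_{t-T_n}Y(x'_n,y'_n)\big)
=\sigma(\cF_tX_n).
\end{align*}
The two equivalences are the two parts of Lemma \ref{lem:comparison}, and the two equalities come from \eqref{eq:return}. Hence $\min_{0\leq t\leq T_n}\sigma(\cF_t\widehat Z_n)\to a_*$.

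It remains to account for the normalization. Write $\langle P_n\xi_n,y_0\rangle=e^{2s_n}$ and $\langle x_0,Q_n\eta_n\rangle=e^{2s'_n}$, so that $s_n,s'_n\to0$. By the definition of the chart and by \eqref{eq:return},
$$
\widehat Z_n=\diag(e^{2s_n},1)\,Z_n
\quad\text{and}\quad
\varphi_n\cF_{T_n}\widehat Z_n=\diag(1,e^{2s'_n})\,Z'_n.
$$
Up to scalars these matrices are $\cF_{s_n}$ and $\cF_{-s'_n}$, so we take $T^*_n:=T_n+s_n+s'_n$. Up to rescaling, the orbit of $Z_n$ over $[0,T^*_n]$ is the orbit of $\widehat Z_n$ over $[-s_n,T_n+s'_n]$. Since $\cF_s$ changes $\sigma$ by a factor at most $e^{2|s|}$, the minimum of $\sigma$ on it still tends to $a_*$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
We apply Lemma \ref{lem:ends} to two choices of $(\xi_n,\eta_n)$. Elements of $\tI$ are regarded as elements of $\cI$ by rescaling and forgetting the marking.

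\smallskip

\emph{Step 1: Closing each segment.}
By Brouwer's theorem, for large $n$ there are fixed points $\xi_n=p_n(\xi_n)\in D$ and $\eta_n=q_n(\eta_n)\in D'$. By \eqref{eq:contraction} they lie within $\epsilon_n/(1-\theta)$ of $x_0$ and $y_0$. So Lemma \ref{lem:ends} applies, with $Z'_n=Z_n$. Since $T^*_n>0$ for large $n$, we have $Z_n\in PA(\cI)$, and Lemma \ref{lem:vorobets} gives
$$
a(Z_n)=\min_{0\leq t\leq T^*_n}\sigma(\cF_tZ_n)\to a_*.
$$

\smallskip

\emph{Step 2: Joining the segments.}
Fix $N$ such that $p_n$ and $q_n$ are self-maps of $D$ and $D'$ for $n\geq N$. We choose $\xi_n\in D$ and $\eta_n\in D'$ with
$$
\xi_n=p_{n+1}(\xi_{n+1})\quad\text{and}\quad\eta_{n+1}=q_n(\eta_n)
\qquad\text{for all }n\geq N.
$$
For the second sequence, start from $\eta_N:=y_0$. For the first, any finite number of the equations can be solved backwards, starting from $x_0$ at a large index. A diagonal argument in the compact set $D$ then solves all of them.

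By \eqref{eq:contraction}, the finite number $r:=\limsup\|\xi_n-x_0\|$ satisfies $r\leq\theta r$. Thus $\xi_n\to x_0$, and likewise $\eta_n\to y_0$. So Lemma \ref{lem:ends} applies, this time with $Z'_n=Z_{n+1}$. Increase $N$ so that $T^*_n\geq1/2$ for $n\geq N$. Then the whole forward orbit of $Z_N$ in $\cI$ is the concatenation of the segments $(\cF_tZ_n)_{0\leq t\leq T^*_n}$ for $n\geq N$. By Lemma \ref{lem:vorobets},
\[
a(Z_N)=\liminf_{n\to\infty}\ \min_{0\leq t\leq T^*_n}\sigma(\cF_tZ_n)=a_*.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\ell\in\RR$ lie in the closure of $\cL(\cI)$. Since $a$ is bounded, we have $\ell>0$. Set $a_*:=1/\ell$, and choose $W_n\in\cI$ with $a(W_n)\to a_*$ and $a(W_n)>a_*/2$. By Lemma \ref{lem:vorobets}, each orbit $\cF_tW_n$ eventually stays in the compact set $K:=\cI\cap\{\sigma\geq a_*/2\}$, so Proposition \ref{prop:main} applies. Its first part gives $\ell\in\cL(\cI)$. Its second part shows that $\ell$ is a limit of values $1/a(Z_n)$ with $Z_n\in PA(\cI)$.
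\end{proof}

\begin{rem}\label{rem:infinity}
\normalfont
If $\cI$ is not empty, then $+\infty$ is also a limit of periodic values. Indeed, by Theorem 2.2 of \cite{EMM}, the locus $\cI$ carries an $\slduer$-invariant probability measure. The function $\sigma$ takes arbitrarily small values on the support, as one sees by rotating a saddle connection to the vertical and applying $\cF_t$. So for any $\delta>0$, Poincar\'e recurrence gives a forward recurrent point $W\in\cI$ with $\sigma(W)<\delta$, and hence $a(W)<\delta$. Proposition \ref{prop:main}, with $W_n=W$ and $K=\{W\}$, then gives $Z\in PA(\cI)$ with $a(Z)<\delta$.
\end{rem}

\end{document}
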